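\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\lp}{\mathsf{lp}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title{Maximizing Social Influence in $O((n+m)\epsilon^{-2}\log(n/k))$ Time,\\ with Matching Sampling Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In influence maximization we choose $k$ nodes of a network with $n$ nodes and $m$ edges so that the cascade they start is as large as possible in expectation. Seddighin and, independently, Zhang recently showed that a $(1-1/e-\epsilon)$-approximation can be found in almost linear time for every $k$. The better of their bounds is Zhang's expected time $O((n+m)\epsilon^{-3}\log(2n/k))$. Both pay for removing the factor $k$ with a dependence on $\epsilon$ that is worse than the $\epsilon^{-2}$ of earlier algorithms.

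We show that this price can be avoided. Our algorithm runs in worst-case time $O((n+m)\min\{k,1/\epsilon\}^2\log(2n/k))$, and its guarantee holds relative to the linear programming relaxation. We also prove matching lower bounds for algorithms that know the graph and use the propagation probabilities only to sample edges. Such an algorithm needs $\Omega(m\log(n/k))$ samples for any constant approximation, so it cannot run in linear time. To obtain our guarantee relative to the relaxation it needs $\Omega(m\min\{k,1/\epsilon\}^2\log(n/k))$ samples, provided that $n/k$ exceeds a fixed polynomial in $\min\{k,1/\epsilon\}$.
\end{abstract}

\section*{Recent Work and Use of AI}
This paper follows those of Seddighin~\cite{Sed26} and Zhang~\cite{Zha26}, which appeared in September 2026. Section~\ref{sec:results} lists the ideas taken from them and from earlier work. The new results, their proofs and the text were produced by an AI system.

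\section{Introduction}

A person who adopts a product or a habit makes it more likely that their friends will do the same. A campaign that can approach only a few people may therefore reach many more, if it chooses those few well. Influence maximization turns this choice into an optimization problem: given a network and a random model of diffusion, find $k$ seeds whose expected spread is largest. The networks of interest are very large, so the running time matters as much as the quality of the answer.

Kempe, Kleinberg, and Tardos~\cite{KKT03} proved that the spread is submodular in the independent cascade model. They deduced from the analysis of the greedy algorithm~\cite{NWF78} that a $(1-1/e-\epsilon)$-approximation can be computed in polynomial time. No constant above $1-1/e$ is achievable unless $\mathsf{P}=\mathsf{NP}$~\cite{Fei98,KKT03}, and later research has concentrated on speed.

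Borgs, Brautbar, Chayes, and Lucier~\cite{BBCL14} reduced the problem to maximum coverage over randomly sampled reverse reachable sets. Their method and its refinements~\cite{TXS14,TSX15} take time $O(k(n+m)\epsilon^{-2}\log n)$. The factor $k$ was removed only this year. Seddighin~\cite{Sed26} gave a phased greedy algorithm with running time $\tilde O((n+m)\epsilon^{-5})$, where the notation hides a large power of $\log n$. In independent work, Zhang~\cite{Zha26} obtained expected time
\begin{equation}\label{eq:lambda}
O\big((n+m)\,\epsilon^{-3}\lambda\big),\qquad\text{where}\qquad \lambda=\ln\frac{en}{k}+\frac1k\ln\frac4\delta
\end{equation}
and $\delta$ is the failure probability. To our knowledge this is the best bound to date. For $\delta=1/n$ we have $\lambda=O(\log(2n/k))$. Zhang's bound improves on the older one only when $k$ exceeds roughly $1/\epsilon$. It leaves open whether one algorithm can have both the factor $\epsilon^{-2}$ and no factor $k$, and whether the remaining logarithm is needed.

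In this work we give such an algorithm. It runs in time $O((n+m)\epsilon^{-2}\lambda)$ in the worst case. We then prove that algorithms based on sampling edges cannot remove the logarithm, and that they cannot improve the factor $\epsilon^{-2}$ while remaining competitive with the linear programming relaxation.

\section{Preliminaries}

We first state the problem on networks and then the coverage problem on which our algorithm works.

\subsection{Influence Maximization in Social Networks}
The input is a directed graph $G=(V,E)$ with $n$ nodes and $m$ edges, a probability $p_{u,v}\in[0,1]$ for each edge, and an integer $1\le k\le n$. In the independent cascade model each edge is \emph{live} independently with its probability. The spread $\sigma(S)$ is the expected number of nodes reachable from $S$ along live edges. We wish to maximize it subject to $|S|\le k$. As usual, choosing a uniform node and \emph{flipping} an edge, that is, drawing a fresh sample of whether it is live, take constant time.

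A \emph{reverse reachable set} $R$ consists of the nodes that reach a uniformly random root along live edges. Conditioning on the live edges shows that $\sigma(S)=n\Pr[R\cap S\ne\emptyset]$~\cite{BBCL14}.

\subsection{The Maximum $k$-Coverage Problem}
Let $V$ be a set of $n$ elements with integer costs $c(v)\ge1$, and let $W=\sum_v c(v)$. A \emph{search} is a random nonempty sequence $v_1,v_2,\dots$ of distinct elements, and $R$ denotes the set of its elements. We can start independent searches from one fixed, unknown distribution. A search is executed in \emph{steps}: it spends $c(v_1)$ steps on $v_1$, then $c(v_2)$ steps on $v_2$, and so on. It \emph{finishes} after $c(R)=\sum_{v\in R}c(v)\le W$ steps. It may be paused and resumed. Its \emph{explored set} $P\subseteq R$ consists of the elements on which it has spent a step. After $t$ steps,
\begin{equation}\label{eq:steps}
|P|\le t\le c(P).
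\end{equation}
We charge constant time per step; Section~\ref{sec:networks} justifies this for networks.

For $x\in\mathbb R_{\ge0}^V$ write $x(A)=\sum_{v\in A}x(v)$ and $|x|=x(V)$. Define
\[
F(S)=\Pr[R\cap S\neq\emptyset],\qquad \opt=\max_{|S|\le k}F(S),\qquad \lp=\max_{|x|\le k}\E\big[\min\{1,x(R)\}\big].
\]
The last quantity is the value of the standard linear programming relaxation, and we fix a maximizer $x^*$. We have $0<\opt\le\lp\le\frac{e}{e-1}\opt$, where the last inequality follows by drawing $k$ independent elements in proportion to $x^*$. A set $S$ with $|S|\le k$ is \emph{$\alpha$-approximate} if $F(S)\ge\alpha\cdot\opt$. It is \emph{$\alpha$-approximate relative to the LP} if the stronger inequality $F(S)\ge\alpha\cdot\lp$ holds. For a network these notions refer to its reverse reachable sets, so that $F=\sigma/n$.

For a family $\cP=(P_1,\dots,P_N)$ of sets, let $\cov_\cP(S)$ be the number of its members that meet $S$, and let $L_\cP(x)=\sum_j\min\{1,x(P_j)\}$. The \emph{gain} of $v$ with respect to $S$ is the number of members that contain $v$ and miss $S$. The greedy algorithm adds a new element of largest gain $k$ times. Keeping the elements in buckets indexed by gain, it runs in time $O(n+N+\sum_j|P_j|)$, because gains only decrease and each set is covered once. The next lemma is its usual analysis.

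\begin{lemma}\label{lem:greedy}
If every gain with respect to $S$ is at most $g$, then $L_\cP(x)\le\cov_\cP(S)+g|x|$ for all $x\ge0$. Consequently, let $f_i$ be the coverage after $i$ greedy choices, and suppose that $L_\cP(x)\ge U$ and $|x|\le a$ for some $a\ge1$. Then $U-f_{i+1}\le(1-1/a)(U-f_i)$.
\end{lemma}
\begin{proof}
A set that meets $S$ contributes at most $1$ to $L_\cP(x)$. The other sets contribute at most the sum of their values $x(P_j)$, which is at most $g|x|$. Taking $g=f_{i+1}-f_i$ gives $U\le f_i+a(f_{i+1}-f_i)$.
\end{proof}

We use the Chernoff bound in the following form. If $X$ is a sum of independent $[0,1]$-valued variables, $\E X\le u$ and $0<\gamma\le1$, then
\begin{equation}\label{eq:chernoff}
\Pr[X\ge\E X+\gamma u]\le e^{-\gamma^2u/3},\qquad \Pr[X\le\E X-\gamma u]\le e^{-\gamma^2u/2}.
\end{equation}
We also use Hoeffding's inequality and its martingale version~\cite{McD89}. If each of $N$ martingale differences lies in an interval of length one determined by the past, then their sum exceeds $z>0$ with probability at most $e^{-2z^2/N}$.

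\section{Our Results}\label{sec:results}

Throughout, $\lambda$ is as in~\eqref{eq:lambda} and $\kappa=\min\{k,1/\epsilon\}$, with $\kappa=k$ when $\epsilon=0$.

\begin{theorem}[restatement of Corollary~\ref{cor:main}]
For every $k$, every $0\le\epsilon\le1/2$ and every $0<\delta<1$, a seed set that is $(1-1/e-\epsilon)$-approximate, even relative to the LP, can be found with probability $1-\delta$ in worst-case time $O((n+m)\kappa^2\lambda)$.
\end{theorem}

This saves a factor $1/\epsilon$ over Zhang's bound and a factor $k$ over the bound of~\cite{BBCL14,TXS14}. It also holds on every execution, whereas the time-capped version in~\cite{Zha26} needs a further logarithmic factor.

About $k\lambda/(\epsilon^2\opt)$ reverse reachable sets suffice for accuracy, but generating them in full is too slow, so searches must be cut short. Zhang reserves about $\epsilon k$ seeds for random nodes, drawn in proportion to their costs, and stops a search when it meets one. The reserved seeds are counted as wasted. That is why there can be only $\epsilon k$ of them, and it is the source of the extra factor $1/\epsilon$.

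Our algorithm reserves nothing. It advances all searches side by side until a global budget of steps is spent, and runs the ordinary greedy algorithm on what has been explored. The main point is that \emph{this truncation costs nothing in the approximation guarantee}.

\medskip\noindent\textbf{Lemma~\ref{lem:lossless}} [restated informally]. \emph{Suppose the budget is at least $8W/k$ times the optimum of the complete sample. Then greedy on the explored sets covers at least a $1-(1-1/k)^k$ fraction of that optimum.}\medskip

To see why, suppose that the searches are cut off after $W/b$ steps. Spread $b$ units of fractional seed over the elements in proportion to cost. This covers every unfinished search, so truncation is no worse than giving the optimum $b$ additional seeds. On the other hand, the budget was exhausted, so these $b$ units cover many sets. The first $\lceil b\rceil$ greedy choices are therefore much more profitable than the worst-case analysis assumes. This surplus exceeds the loss.

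Several ingredients come from earlier work. Borgs et al.~\cite{BBCL14} stop sampling when a global budget runs out. Seddighin~\cite{Sed26} caps traversals at dyadic thresholds. Guo et al.~\cite{GWWC20} stop searches at seeds chosen earlier, and Bateni, Esfandiari, and Mirrokni~\cite{BEM17} cap set sizes in coverage sketches at an $\epsilon$ loss. Our fractional seeds, which appear only in the analysis, are the counterpart of Zhang's cost-weighted random seeds. Our preliminary phase combines Zhang's cap of $W/k$ steps with threshold counters like those of Cohen et al.~\cite{CDPW14}. What is new is the interleaving rule and the proof that the greedy surplus pays for the truncation.

Section~\ref{sec:lower} asks whether one can do better. A \emph{sampling algorithm} is given the graph and unlimited computation, but learns about the probabilities only by flipping edges of its choice, adaptively. The algorithms of~\cite{KKT03,BBCL14,Sed26,Zha26} and ours are of this kind.

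\begin{theorem}[informal restatement of Theorems~\ref{thm:log} and~\ref{thm:eps}]
Let $2n\le m\le\frac14n\sqrt{n/k}$. If $n/k$ is large enough, a sampling algorithm needs $\Omega(m\log(n/k))$ flips for any constant approximation. If $n/k$ exceeds a fixed polynomial in $\kappa$, it needs $\Omega(m\kappa^2\log(n/k))$ flips to be $(1-1/e-\epsilon)$-approximate relative to the LP.
\end{theorem}

In this range our running time is thus optimal among sampling algorithms for constant $\epsilon$. It is optimal jointly in $m,n,k,\epsilon$ among sampling algorithms with the LP guarantee, which is the guarantee that the usual analysis of greedy provides. For comparison, Borgs et al.~\cite{BBCL14} prove a lower bound of $\Omega(n+m)$ on the time to explore an unknown graph. Kehne~\cite{Keh26} bounds the number of sampled sets needed to come within an additive $\epsilon$ of the optimal coverage, which is a more demanding task than ours.

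Two questions remain open. We do not rule out a linear-time algorithm that computes with the numerical values of the probabilities. Nor do we rule out an efficient algorithm that beats $\epsilon^{-2}$ by competing only with $\opt$. Proposition~\ref{prop:unbounded} shows that the second question cannot be settled by counting flips.

\section{An $O(W\lambda/\epsilon^2)$ Time Solution for $k$-cover}\label{sec:cover}

In the analysis we regard each search as drawn in full in advance. We write $\cR=(R_j)$ for the complete sets and $\cP=(P_j)$ for the explored sets. The sets $R_j$ are independent however the searches are scheduled. Put $\rho_k=1-(1-1/k)^k$. The core of our method is Algorithm~\ref{alg:interleave}.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\textsf{Interleaved Greedy}$(N,K)$}\label{alg:interleave}
Start $N$ independent searches\;
\For{$\ell=1,2,4,\dots$}{
 Advance each unfinished search until it finishes or has made $\ell$ steps in total\;
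 \lIf{all searches are finished, or together they have made at least $KW$ steps}{\textbf{break}}
}
\Return the greedy solution of size $k$ for the explored sets $\cP$\;
\end{algorithm}
\medskip

The first round makes $N$ steps, and each later round at most doubles the total. So the algorithm makes at most $\max\{N,2KW\}$ steps, and by~\eqref{eq:steps} it runs in time $O(N+KW)$ for $K\ge1$. We need two lemmas, whose proofs are deferred to the end of the section. The first is deterministic.

\begin{lemma}\label{lem:lossless}
Let $|x|\le k$ and $0\le U\le\min\{L_\cR(x),\,Kk/8\}$. The output $S$ of Algorithm~\ref{alg:interleave} satisfies $\cov_\cP(S)\ge\rho_kU$.
\end{lemma}

The second lemma lets us choose $N$ without knowing $\lp$.

\begin{lemma}\label{lem:estimate}
Let $\tau=\lceil6\lambda\rceil$. In worst-case time $O(\tau W)$ one can compute a positive integer $N_0=O(\tau W)$ that satisfies $k\tau/2\le N_0\cdot\lp\le7k\tau$ with probability at least $1-\delta/2$.
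\end{lemma}

\begin{theorem}\label{thm:cover}
For $0<\epsilon,\delta<1$, there is an algorithm with worst-case running time $O(W\lambda/\epsilon^2)$ that with probability at least $1-\delta$ returns a set $S$ of size $k$ with $F(S)\ge(\rho_k-\epsilon)\lp$.
\end{theorem}
\begin{proof}
Compute $N_0$ by Lemma~\ref{lem:estimate}. Put $a=\lceil4/\epsilon^2\rceil$, and run Algorithm~\ref{alg:interleave} on fresh searches with $N=aN_0$ and $K=56a\tau$. The total time is $O(a\tau W)$, as claimed.

Condition on a value of $N_0$ that satisfies the conclusion of Lemma~\ref{lem:estimate}. Then
\[
12k\lambda/\epsilon^2\le N\cdot\lp\le Kk/8 .
\]
Apply~\eqref{eq:chernoff} with $u=N\cdot\lp$ and $\gamma=\epsilon/2$, so that both tail bounds are at most $e^{-k\lambda}$. Since $\binom nke^{-k\lambda}\le\delta/4$, with probability at least $1-\delta/2$ we have both
\begin{align}
L_\cR(x^*)&\ge(1-\epsilon/2)N\cdot\lp,\label{eq:lower}\\
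\cov_\cR(T)&\le N\big(F(T)+\tfrac\epsilon2\lp\big)\quad\text{for all $T$ of size $k$}.\label{eq:upper}
\end{align}
By~\eqref{eq:lower}, Lemma~\ref{lem:lossless} applies with $U=(1-\epsilon/2)N\cdot\lp$. As $P_j\subseteq R_j$, it gives $\cov_\cR(S)\ge\cov_\cP(S)\ge\rho_kU$. Now~\eqref{eq:upper} yields $F(S)\ge\rho_k(1-\epsilon/2)\lp-\frac\epsilon2\lp\ge(\rho_k-\epsilon)\lp$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lossless}}

We start with an observation that is used in both deferred proofs.

\begin{lemma}\label{lem:fractional}
Run each of a family of searches until it finishes or has made $\ell$ steps, and let $t$ be the total number of steps. Define $y(v)=c(v)/\ell$, so that $|y|=W/\ell$. Then
\begin{enumerate}
\item[(i)] $L_\cP(y)\ge t/\ell$;
\item[(ii)] every unfinished search has $y(P_j)\ge1$, and $L_\cP(x+y)\ge L_\cR(x)$ for all $x\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
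If search $j$ made $t_j\le\ell$ steps, then $\min\{1,y(P_j)\}\ge t_j/\ell$ by~\eqref{eq:steps}. Summing gives (i). An unfinished search has $t_j=\ell$, so it contributes $1$ to $L_\cP(x+y)$. A finished search has $P_j=R_j$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lossless}]
Let $f_i$ be the coverage of $\cP$ after $i$ greedy choices. If all searches finished, then $\cP=\cR$ and Lemma~\ref{lem:greedy} with $a=k$ proves the claim.

Otherwise, let $\ell$ be the cap in the last round, let $y$ be as in Lemma~\ref{lem:fractional}, and put $b=|y|=W/\ell$. Some search is unfinished, so $\ell<W$ and $b>1$. At least $KW$ steps were made, so $L_\cP(y)\ge Kb$. Lemma~\ref{lem:greedy} applied to $y$ gives
\begin{equation}\label{eq:surplus}
f_i\ge Kb\,(1-e^{-i/b})\ge\tfrac12K\min\{i,b\}\qquad(0\le i\le k).
\end{equation}
If $b\ge k/4$, then $f_k\ge Kk/8\ge U$ and we are done. So assume $b<k/4$, and put $h=\lceil b\rceil\le2b<k$. By~\eqref{eq:surplus}, $f_h\ge Kb/2\ge4bU/k$, and therefore
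\[
U-f_h\le Ue^{-4b/k}.
\]
For the remaining $k-h$ choices we apply Lemma~\ref{lem:greedy} to $x+y$. This vector has size at most $k+b$, and $L_\cP(x+y)\ge U$ by Lemma~\ref{lem:fractional}(ii). Since $\frac{k-h}{k+b}=1-\frac{h+b}{k+b}\ge1-\frac{3b}k$, we obtain
\[
U-f_k\le U\exp\Big(-\frac{4b}k-\frac{k-h}{k+b}\Big)\le Ue^{-1-b/k}\le Ue^{-1-1/k}\le U\Big(1-\frac1k\Big)^k .
\]
The last step uses $k>4$ and the inequality $\ln(1-z)\ge-z-z^2$ for $0\le z\le1/2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:estimate}}

\begin{proof}
Run searches one after another, each for at most $\ell=\lceil W/k\rceil\le2W/k$ steps, and store their explored sets. Maintain a set $A$, initially empty, together with the gain of every element with respect to $A$. Whenever a new set raises some gains to $\tau$, add one such element to $A$. This covers $\tau$ more sets, among them the new one, so all gains are again below $\tau$. Stop as soon as $A$ covers at least $k\tau$ stored sets, and let $N_0$ be the number of searches made. At that moment $|A|\le k$.

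Let $y$ be as in Lemma~\ref{lem:fractional}, so $|y|\le k$. After any search at which we have not stopped, Lemma~\ref{lem:greedy} gives $L_\cP(z)<k\tau+\tau|z|$ for all $z\ge0$. We use this twice.

First take $z=y$. By Lemma~\ref{lem:fractional}(i), fewer than $2k\tau\ell$ steps have been made. Every search makes at least one step, so the procedure stops after $O(\tau W)$ steps, and $N_0=O(\tau W)$. Each stored set is scanned once when it arrives and at most once when it becomes covered. Hence, keeping for each element a list of the sets that contain it, the time is $O(\tau W)$.

Next take $z=x^*+y$. If $N_0>N'=\lceil6k\tau/\lp\rceil$, then by Lemma~\ref{lem:fractional}(ii) the first $N'$ complete sets satisfy $L_\cR(x^*)<3k\tau$. The expectation of this sum is at least $6k\tau$. By~\eqref{eq:chernoff} the event has probability at most $e^{-3k\tau/4}\le\delta/4$. Note that $N'\le7k\tau/\lp$.

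Finally, if $N_0<k\tau/(2\lp)$, then some set of size $k$ meets at least $k\tau$ of the first $\lfloor k\tau/(2\lp)\rfloor$ complete sets. For a fixed set the expected number is at most $k\tau/2$. By~\eqref{eq:chernoff} and a union bound, this has probability at most $\binom nke^{-k\tau/6}\le\delta/4$.
\end{proof}

\section{Interleaved Searches for Social Networks}\label{sec:networks}

\begin{corollary}[of Theorem~\ref{thm:cover}]\label{cor:main}
Let $0\le\epsilon\le1/2$ and $0<\delta<1$. In the independent cascade model, there is an algorithm with worst-case running time $O((n+m)\kappa^2\lambda)$ that with probability at least $1-\delta$ returns a seed set that is $(1-1/e-\epsilon)$-approximate relative to the LP.
\end{corollary}
\begin{proof}
Let $c(v)$ be one plus the in-degree of $v$, so that $W=n+m$. A search is a reverse breadth-first search from a uniform root. It spends one step removing $v$ from its queue and one step flipping each edge into $v$. Its set $R$ is a reverse reachable set.

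We must check that many paused searches can be kept at constant cost per step. Each stores its position and its list of discovered nodes, which has length at most $t+1$ after $t$ steps. All searches share one array of marks. A search marks its discovered nodes when it is resumed and unmarks them when it is paused or ends. It is resumed only when its step count is a power of two, so this work is a geometric sum bounded by $O(t)$.

Now apply Theorem~\ref{thm:cover} with accuracy $\max\{\epsilon,1/(9k)\}$. This suffices because
\[
(1-1/k)^k\le e^{-1-1/(2k)}\le e^{-1}\Big(1-\frac1{3k}\Big),
\]
which gives $\rho_k\ge1-1/e+1/(9k)$.
\end{proof}

The same proof applies to the triggering models of~\cite{KKT03}, in which each node independently draws the set of its live incoming edges.

\begin{corollary}\label{cor:trigger}
Suppose the live edges into $v$ can be sampled and listed in time $O(c(v))$, for known integers $c(v)\ge1$. Then the guarantee of Corollary~\ref{cor:main} is achieved in time $O(W\kappa^2\lambda)$ after preprocessing. If the sampling times hold in expectation, so does this bound.
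\end{corollary}
\begin{proof}
A search draws the live edges into $v$ during the last of its $c(v)$ steps on $v$. With worst-case sampling times it has discovered $O(t)$ nodes after $t$ steps, and the argument above is unchanged. With expected sampling times, give each search its own hash table of discovered nodes. Each call to a sampler, with its table operations, has conditional expected cost $O(c(v))$ and is charged to $c(v)$ steps already made. The number of steps is bounded on every execution.
\end{proof}

In the linear threshold model at most one edge into a node is live, so the alias method~\cite{Vos91} allows $c(v)=1$. The total time is then $O(m+n\kappa^2\lambda)$. In the independent cascade model one may use subset sampling, as in~\cite{GWWC20}. On a real RAM, after linear preprocessing, it draws a set with given independent inclusion probabilities in expected time proportional to one plus their sum~\cite{BP17}. The total expected time is then $O\big(m+(n+\sum_{(u,v)\in E}p_{u,v})\kappa^2\lambda\big)$.

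\section{The Lower Bounds}\label{sec:lower}

In this section $\nu=n/k$ and $2n\le m\le\frac14n\sqrt\nu$. We consider sampling algorithms that succeed with probability at least $2/3$ on every independent cascade network with $n$ nodes and at most $m$ edges.

\begin{theorem}\label{thm:log}
For every $0<\alpha\le1$ there is a constant $\nu_0$ with the following property. If $\nu\ge\nu_0$, then any sampling algorithm that finds an $\alpha$-approximate seed set makes $\Omega_\alpha(m\log\nu)$ flips in expectation on some network.
\end{theorem}

\begin{theorem}\label{thm:eps}
There is a constant $\nu_0$ with the following property. If $0\le\epsilon\le1/2$ and $\nu\ge\nu_0\kappa^{40}$, then any sampling algorithm that finds a seed set that is $(1-1/e-\epsilon)$-approximate relative to the LP makes $\Omega(m\kappa^2\log\nu)$ flips in expectation on some network.
\end{theorem}

Both proofs use one construction. It hides about $kd$ random choices, and uncovering one of them takes about $m/k$ flips. Below, $o(1)$ refers to $\nu\to\infty$, uniformly in the other parameters, and we always take $\nu$ sufficiently large.

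\paragraph{The construction.}
Let $q\ge2$ be an integer constant and let $d$ be an integer with $2q\le d\le\nu^{1/10}$. Put
\[
M=kdq,\qquad r=\lceil\sqrt\nu\,\rceil,\qquad B=\Big\lfloor\frac{\nu}{4dq}\Big\rfloor,\qquad s=\Big\lfloor\frac m{2M}\Big\rfloor,\qquad \theta=\frac qd .
\]
The network has the following parts.
\begin{enumerate}
\item[(i)] There are $M$ \emph{switches}, divided into $kd$ \emph{groups} of $q$. A switch is a directed cycle on $r$ nodes.
\item[(ii)] Each switch has a private \emph{reward cycle} on $B$ nodes, and $s$ \emph{test edges} that lead from the switch to its reward cycle. The upper bound on $m$ gives $s\le rB$, so these edges can be distinct.
\item[(iii)] There are at most $k\lceil\nu^{1/4}\rceil$ \emph{candidates}. A candidate is a single node, with one edge to each switch \emph{adjacent} to it. The adjacencies are specified later and number at most $n/4$.
\end{enumerate}
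These parts use $n/4+o(n)$ nodes at most, and we add isolated nodes to reach $n$. There are at most $m/2$ test edges and at most $n\le m/2$ other edges.

All edges other than test edges have probability $1$. In each group one switch is \emph{active}, chosen uniformly and independently of the other groups and of the graph. Test edges of inactive switches have probability $0$. Those of active switches have the probability $p$ defined by $1-(1-p)^s=\theta$. Since $\theta\le1/2$ and $s\ge m/(4M)$,
\begin{equation}\label{eq:p}
p\le\frac{-\ln(1-\theta)}s\le\frac{2\theta}s\le\frac{8kq^2}m .
\end{equation}

An active switch, once reached, activates its reward cycle with probability $\theta$. So the active switches together are worth $\Gamma=kd\cdot\theta B=kqB$. For a set $C$ of candidates, let $Z(C)$ be the number of active switches adjacent to $C$. Let $S$ be a seed set, and let $C$ be the set of candidates in $S$. Apart from switch nodes, each seed outside $C$ activates at most $B$ nodes. Hence $\sigma(S)\le\theta BZ(C)+(k-|C|)B+k+Mr$. As $d\le\nu^{1/10}$, we have $k+Mr\le\nu^{-1/4}\Gamma$, and so
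\begin{equation}\label{eq:spread}
\frac{\sigma(S)}\Gamma\le\frac{Z(C)}{kd}+\frac{k-|C|}{kq}+\nu^{-1/4}.
\end{equation}

To \emph{open} a group is to learn its active switch.

\begin{lemma}\label{lem:open}
A sampling algorithm that makes at most $md/(160q^3)$ flips in expectation can be simulated by a procedure that opens at most $kd/(20q)$ groups in expectation. At any time, conditioned on all that the procedure has seen, the active switches of the unopened groups are independent and uniform.
\end{lemma}
\begin{proof}
Only flips of test edges need to be simulated. For each, toss a coin that shows heads with probability $p$. On tails, answer that the edge is not live. On heads, open the group of the edge, and answer that the edge is live exactly when its switch is active. The answers have the correct distribution, and they depend on the hidden choices only through the opened groups. The expected number of heads is at most $p$ times the expected number of flips. Now apply~\eqref{eq:p}.
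\end{proof}

\subsection{Proof of Theorem~\ref{thm:log}}
\begin{proof}
Take $q=\lceil6/\alpha\rceil$ and $d=\lfloor\frac14\log_q\nu\rfloor$. Divide the groups into $k$ blocks of $d$ groups. For each block, and each of the $q^d\le\nu^{1/4}$ ways to pick one switch from each of its groups, create a candidate adjacent to the picked switches. In every block one candidate is adjacent to all $d$ active switches, so the optimal spread is at least $\Gamma$.

Suppose an algorithm makes at most $md/(160q^3)$ flips in expectation, and simulate it by Lemma~\ref{lem:open}. The set $C$ of candidates in its output $S$ is adjacent to at most $kd$ switches. Each of those that lies in an unopened group is active with conditional probability $1/q$. Each opened group contributes at most one to $Z(C)$. Therefore $\E Z(C)\le kd/q+kd/(20q)$, and~\eqref{eq:spread} gives $\E\sigma(S)\le3\Gamma/q\le\alpha\Gamma/2$. By Markov's inequality the algorithm succeeds with probability at most $1/2$, a contradiction. Finally, $md/(160q^3)=\Omega_\alpha(m\log\nu)$.
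\end{proof}

\subsection{Proof of Theorem~\ref{thm:eps}}
We make the adjacencies random, with a density slightly too low for the seeds to cover the switches fractionally. By chance, a small fraction of the candidates are adjacent to unusually many active switches, and the LP can spread its weight over them. An algorithm that opens few groups cannot find these candidates.

\begin{proof}
If $\kappa<40$, the claim follows from Theorem~\ref{thm:log} with $\alpha=1/10$. Assume $\kappa\ge40$. Increasing $\epsilon$ only weakens the guarantee, so we may assume $\epsilon=1/\kappa\ge1/k$. Put
\[
\beta=20\epsilon\le\frac12,\qquad \pi=\frac{1-\beta}k,\qquad q=12800,\qquad d=\Big\lfloor\frac{\ln\nu}{16\beta^2}\Big\rfloor .
\]
Since $\kappa\le\nu^{1/40}$, we have $2q\le d\le\nu^{1/10}$. We also have $\epsilon^2dq\ge\ln\nu$.

Create $k\lceil\nu^{1/4}\rceil$ candidates, and make each adjacent to each switch independently with probability $\pi$. The expected number of adjacencies is at most $k\lceil\nu^{1/4}\rceil dq=o(n)$. So it exceeds $n/4$ with probability $o(1)$, and in that case we let the algorithm return the empty set without any flips.

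Suppose an algorithm makes at most $md/(160q^3)$ flips in expectation. This quantity is $\Omega(m\kappa^2\log\nu)$, so it suffices to reach a contradiction.

\medskip\noindent\textbf{Step 1: the LP value is large.}
Fix the $kd$ active switches. Call a candidate \emph{good} if it is adjacent to exactly $d$ of them. The distribution $\mathrm{Bin}(kd,1/k)$ has mean and mode $d$ and variance at most $d$. By Chebyshev's inequality it puts mass at least $3/4$ on at most $5\sqrt d$ integers, and so mass at least $1/(7\sqrt d)$ on $d$. Replacing $1/k$ by $\pi$ multiplies the mass on $d$ by
\[
(1-\beta)^d\Big(1+\frac\beta{k-1}\Big)^{(k-1)d}\ge(1-\beta^2)^d\ge e^{-2\beta^2d}\ge\nu^{-1/8}.
\]
Let $J=\lceil100/\epsilon^2\rceil=O(\nu^{1/20})$. The expected number of good candidates is at least $k\nu^{1/8}/(7\sqrt d)\ge k\nu^{3/40}/7\ge2Jk$. Candidates are good independently, so by~\eqref{eq:chernoff} at least $Jk$ are good with probability at least $0.99$.

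Condition on the set of good candidates, and let $x$ give weight $1/J$ to the first $Jk$ of them. Their active neighbors form independent uniform $d$-subsets of the active switches. So the total weight $w_u$ of the candidates adjacent to an active switch $u$ has mean $1$ and variance at most $1/J$. It follows that
\[
\E\max\{0,1-w_u\}=\tfrac12\E|1-w_u|\le\epsilon/20 .
\]
By Markov's inequality, with probability at least $0.95$ the average of $\min\{1,w_u\}$ over the active switches is at least $1-\epsilon$. If the root lies in the reward cycle of an active switch $u$, then with probability $\theta$ the reverse reachable set contains all candidates adjacent to $u$. Thus, with probability at least $0.94$,
\begin{equation}\label{eq:lplarge}
n\cdot\lp\ge\sum_{u\text{ active}}\theta B\min\{1,w_u\}\ge(1-\epsilon)\Gamma .
\end{equation}

\noindent\textbf{Step 2: the algorithm reaches few active switches.}
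Simulate the algorithm by Lemma~\ref{lem:open}. With probability at least $0.95$ it opens at most $kd/q$ groups.

For a set $C$ of candidates and a group $g$, let $A_g(C)$ be the number of switches of $g$ adjacent to $C$. Let $\xi_g(C)$ be the indicator that the active switch of $g$ is adjacent to $C$, minus $A_g(C)/q$. Then
\[
Z(C)=\frac1q\sum_gA_g(C)+\sum_{g\text{ opened}}\xi_g(C)+\sum_{g\text{ unopened}}\xi_g(C).
\]
There are at most $(e\lceil\nu^{1/4}\rceil)^k\le\nu^k$ sets $C$ of size at most $k$. We bound the three terms in turn.
\begin{itemize}
\item For fixed $C$, the sum $\sum_gA_g(C)$ is binomial with $kdq$ trials and success probability $1-(1-\pi)^{|C|}$. By Hoeffding's inequality, the first term exceeds its mean by more than $\epsilon kd$ with probability at most $e^{-2\epsilon^2kdq}\le\nu^{-2k}$.
\item Fix the graph and $C$. In the order of opening, the values $\xi_g(C)$ are martingale differences, each in an interval of length one determined by the past. Their sum over the first $\lfloor kd/q\rfloor$ openings, padded with zeros if there are fewer, exceeds $\epsilon kd$ with probability at most $e^{-2\epsilon^2kdq}\le\nu^{-2k}$.
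\item Condition on the whole simulation. This fixes the set $C$ of candidates in the output. The third term is then a sum of at most $kd$ independent centered variables, each in an interval of length one. It exceeds $\epsilon kd$ with probability at most $e^{-2\epsilon^2kd}\le\nu^{-2k/q}=o(1)$.
\end{itemize}
Take a union bound over $C$ in the first two items. With probability at least $0.95-o(1)$, the output $S$ and its set $C$ of $j$ candidates satisfy
\[
\frac{Z(C)}{kd}\le1-(1-\pi)^j+3\epsilon\le1-e^{-\pi j}+4\epsilon .
\]
Here we used $(1-\pi)^j\ge e^{-\pi j-\pi^2j}\ge e^{-\pi j}-1/k$.

\medskip\noindent\textbf{Step 3: comparison.}
Since $\nu^{-1/4}\le\epsilon$, inequality~\eqref{eq:spread} now gives
\[
\frac{\sigma(S)}\Gamma\le1-e^{-\pi j}+\frac{k-j}{kq}+5\epsilon .
\]
The right side increases with $j$ on $[0,k]$, because $\pi e^{-\pi j}\ge1/(2ek)>1/(kq)$. Therefore
\[
\frac{\sigma(S)}\Gamma\le1-e^{-1+\beta}+5\epsilon\le1-\frac1e-\frac{20\epsilon}e+5\epsilon<1-\frac1e-2\epsilon\le\Big(1-\frac1e-\epsilon\Big)(1-\epsilon).
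\]
Together with~\eqref{eq:lplarge}, this shows that the algorithm fails with probability at least $0.89-o(1)$. By assumption it fails with probability at most $1/3+o(1)$, a contradiction.
\end{proof}

\subsection{The Role of the Relaxation}
Theorem~\ref{thm:eps} becomes false if $\lp$ is replaced by $\opt$. Without a limit on computation, the number of flips in Theorem~\ref{thm:log} already suffices to pass $1-1/e$.

\begin{proposition}\label{prop:unbounded}
There is a sampling algorithm, with exponential running time, that makes $O((n+m)\lambda)$ flips and returns a $3/4$-approximate seed set with probability at least $1-\delta$.
\end{proposition}
\begin{proof}
Use the algorithm of Theorem~\ref{thm:cover} with $\epsilon=1/10$, with $K$ multiplied by $25$, and with greedy replaced by exhaustive search for the best $k$-set on $\cP$. Let $S^*$ be an optimal set of size $k$, and put $U=N(\opt-\lp/20)$. As in the proof of that theorem, with probability at least $1-\delta$ we have $U\le Kk/200$, inequality~\eqref{eq:upper}, and $\cov_\cR(S^*)\ge U$; the last event takes the place of~\eqref{eq:lower}.

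We claim that some $k$-set meets at least $0.95U$ explored sets. This is clear if all searches finished. Otherwise let $y$ and $b>1$ be as in the proof of Lemma~\ref{lem:lossless}. If $b\ge k/100$, then~\eqref{eq:surplus} gives $f_k\ge U$. If $b<k/100$, put $h=\lceil3b\rceil\le k/25$. Take $h$ independent draws from the distribution $y/b$, together with a uniformly random $(k-h)$-subset of $S^*$. The resulting set meets each unfinished $P_j$ with probability at least $1-e^{-3}>0.95$. It meets each finished $P_j$ that $S^*$ meets with probability at least $0.96$. This proves the claim.

By~\eqref{eq:upper} and $\lp\le1.6\,\opt$, the output $S$ satisfies $F(S)\ge0.95(\opt-\lp/20)-\lp/20>\frac34\opt$.
\end{proof}

\end{document}
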